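\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stabsys}{\operatorname{stabsys}}

\title[A short proof of torus and PMT stability]{A short proof of torus and Positive Mass stability under a Ricci curvature lower bound}
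\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryden and Xie proved that tori with almost nonnegative scalar curvature are close to flat tori, given bounds on the Ricci curvature, diameter and stable systole. We give a short proof. The Gauss equation for the graph of a harmonic $1$-form, together with the absence of positive scalar curvature on tori, shows that the form is almost parallel. The segment inequality then shows that the Albanese map is almost an isometry. The estimate is quantitative and allows collapse. The same use of the segment inequality proves their stability theorem for the Positive Mass Theorem on spin manifolds. Neither proof uses Ricci limit spaces or $\mathrm{RCD}$ theory.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature says little about the local geometry of a metric, and yet in borderline cases it forces the metric to be flat. The Torus Rigidity Theorem and the Positive Mass Theorem are the basic examples. The heart of the former is the following result of R.~Schoen and S.-T.~Yau in low dimensions, and of M.~Gromov and H.~B.~Lawson in general.

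\begin{theorem}[\cite{SY79,GL}]\label{thm:geroch}
No torus carries a Riemannian metric of positive scalar curvature.
\end{theorem}

One would like to know whether a torus with almost nonnegative scalar curvature is almost flat. For the Gromov--Hausdorff distance the answer is no, as the examples in \cite{LNN,KX} show, so some further hypothesis is needed. Under a Ricci curvature lower bound, S.~Honda, C.~Ketterer, I.~Mondello, R.~Perales and C.~Rigoni \cite{HKMPR} proved stability for $3$-tori. They obtain a harmonic map with small Hessian from D.~Stern's inequality \cite{Stern}, and then analyze limits of such maps using $\mathrm{RCD}$ theory. E.~Bryden and Z.~Xie recently treated all dimensions. Below, $\Scal_g^-$ is the negative part of the scalar curvature, and $\stabsys_1$ is the stable $1$-systole of Definition~\ref{def:systole}.

\begin{theorem}[{\cite[Theorem 1.5]{BX}}]\label{thm:torus}
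Fix $n\geq1$, $\sigma,D>0$ and $K\geq0$. Let $g_i$ be Riemannian metrics on $\T^n$ with
\[
\stabsys_1(g_i)\geq\sigma,\qquad \diam(g_i)\leq D,\qquad \Ric_{g_i}\geq-K,
\]
and suppose that $\|\Scal^-_{g_i}\|_{L^1(g_i)}\to0$. Then a subsequence of $(\T^n,d_{g_i},\vol_{g_i})$ converges in the measured Gromov--Hausdorff sense to $(\T^n,d_{g_\infty},\vol_{g_\infty})$, for some flat metric $g_\infty$.
\end{theorem}

Their proof uses transference theorems for lattices and the index theorem to produce twisted harmonic spinors on a tower of covers. These spinors are averaged to estimate harmonic $1$-forms, and the conclusion is drawn from the main theorem of \cite{HKMPR}. Our purpose is to give a direct proof. It passes through the following estimate, which needs no assumption on the systole or the volume. The Albanese map is recalled in Section~\ref{sec:background}.

\begin{theorem}\label{thm:albanese}
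Let $g$ be a Riemannian metric on $\T^n$ with $\Ric_g\geq-K$ and $\diam(g)\leq D$, and set $\delta=\fint_{\T^n}\Scal_g^-\,dV_g$. Let $U\colon\T^n\to A$ be the Albanese map onto the flat Albanese torus. There is a constant $C=C(n,K,D)$ such that, for all $x,y\in\T^n$ and all Borel sets $E\subset A$,
\begin{align}
\bigl|d_A(U(x),U(y))-d_g(x,y)\bigr|&\leq C\delta^{\frac1{2n+2}},\label{eq:main-distance}\\
\bigl|\vol_g(U^{-1}(E))-\vol_A(E)\bigr|&\leq C\delta^{\frac12}\vol_g(\T^n).\label{eq:main-volume}
\end{align}
\end{theorem}

If $\vol_g(\T^n)\geq v$, then $\delta\leq v^{-1}\|\Scal_g^-\|_{L^1}$. So Theorem~\ref{thm:albanese} also confirms \cite[Conjecture 1.9]{HKMPR}, where a volume bound takes the place of the systolic bound.

Let us outline the proof, which has two steps. First, for a harmonic $1$-form $\omega$, the metric $g+\omega\otimes\omega$ is locally that of a graph in $\T^n\times\R$. The Gauss equation expresses its scalar curvature through $\Ric(\omega,\omega)$, and Bochner's formula turns this term into a gain of $|\nabla\omega|^2$, up to a divergence. Theorem~\ref{thm:geroch} forbids a net gain, so $\omega$ is almost parallel. Second, the $n$ harmonic forms make up a full coframe. Hence the Albanese map sends most short geodesics to almost straight lines of almost unit speed.

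Both steps have precedents. The curvature computation is a relative of the Schoen--Yau identity for Jang graphs \cite{SY81}; see \cite{MWXYZ} for another recent use of graph metrics. Closest to our first step is the work of G.~Wang and Y.~Zhang \cite{WZ}, who bound the Hessians of minimal graph functions by applying the positive mass inequality to conformal changes of their graphs. We observe that a harmonic form of small norm can replace the minimal graph, so that no nonlinear equation has to be solved. Integrating a small Hessian along geodesics is the method of T.~Colding \cite{Col} and of J.~Cheeger and T.~Colding \cite{CC96}. The Albanese map was used for torus stability, under smallness conditions on the negative part of the Ricci curvature, by G.~Carron, I.~Mondello and D.~Tewodrose \cite{CMT}.

The second step also gives a short proof of the other main result of \cite{BX}. The terminology is explained in Definition~\ref{def:af}.

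\begin{theorem}[{\cite[Theorem 1.9]{BX}}]\label{thm:pmt}
Fix $n\geq3$, $b>0$, $\tau>(n-2)/2$, $K\geq0$, and $\mathbf p\in\R^n$ with $|\mathbf p|>1$. Let $(M_i,g_i)$ be complete, connected, asymptotically flat spin $n$-manifolds, without boundary and with finitely many ends, such that $\Scal_{g_i}\geq0$ and $\Ric_{g_i}\geq-K$. Suppose that each $M_i$ has a distinguished end with a $(b,\tau)$-asymptotically flat chart $\Phi_i$, and that the ADM masses of these ends tend to zero. Then $(M_i,d_{g_i},\Phi_i^{-1}(\mathbf p))$ converges to Euclidean space in the pointed Gromov--Hausdorff sense.
\end{theorem}

In dimension three, D.~Kazaras, M.~Khuri and D.~Lee \cite{KKL} proved such a theorem using harmonic coordinates and the segment inequality. Without a Ricci bound, convergence holds after excising suitable regions, by C.~Dong and A.~Song \cite{DS} in dimension three and by \cite{WZ} in general. The proof of Theorem~\ref{thm:pmt} in \cite{BX} passes vector fields to a limit space, shows that this space is $\mathrm{RCD}(0,n)$, and applies volume rigidity. We instead use harmonic coordinates, as in \cite{KKL}. We estimate their Hessians by Clifford multiplying Witten's spinor with their differentials, a device that we take from the torus argument of \cite[\S4.1]{BX}.

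Section~\ref{sec:background} lists the standard facts that we use. Sections~\ref{sec:forms} and~\ref{sec:maps} carry out the two steps above. Section~\ref{sec:stability} proves Theorems~\ref{thm:albanese} and~\ref{thm:torus}, and Section~\ref{sec:pmt} proves Theorem~\ref{thm:pmt}.

\section{Background}\label{sec:background}

For $n=1$ the Albanese map is an isometry and both torus theorems are trivial, so we assume $n\geq2$.

\begin{notation}
We write $|E|$ for the volume of a set $E$, and $\phi_E=\fint_E\phi$ for the average of $\phi$ over $E$. On a closed manifold $M$ we set $\|\phi\|_p=(\fint_M|\phi|^p)^{1/p}$. Tensors carry the Hilbert--Schmidt norm. A constant $C$ may change from line to line, and depends only on the indicated parameters.
\end{notation}

We need four classical consequences of a Ricci curvature lower bound.

\begin{theorem}\label{thm:comparison}
Let $(M^n,g)$ be complete with $\Ric\geq-K$, and let $B=B_R(p)$ with $R\geq1$. The following hold with $C=C(n,K,R)$.
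\begin{enumerate}[(a)]
\item \textup{(Bishop--Gromov \cite[\S7.1]{Pet})} We have $|B|\leq C$, and $|B|\leq Ct^{-n}|B_t(x)|$ for $x\in B$ and $0<t\leq1$.
\item \textup{(Poincar\'e--Sobolev \cite{Bus,HK})} For Lipschitz $\phi$ and $q=\frac{2n}{n-1}$,
\[
\fint_B|\phi-\phi_B|\leq C\fint_B|\nabla\phi|,\qquad
\Bigl(\fint_B|\phi-\phi_B|^{q}\Bigr)^{2/q}\leq C\fint_B|\nabla\phi|^2.
\]
\item \textup{(Segment inequality \cite[Theorem 2.11]{CC96})} If $F\geq0$ is continuous and $E_1,E_2\subset B$ are nonempty and open, then some minimizing geodesic $\gamma$ from a point of $E_1$ to a point of $E_2$ satisfies
\[
\int_\gamma F\leq C\bigl(|E_1|^{-1}+|E_2|^{-1}\bigr)\int_{B_{2R}(p)}F.
\]
\item \textup{(Cheng--Yau \cite{CY})} If $u$ is harmonic on $B_1(p)$, then $|du|(p)\leq C\sup_{B_1(p)}|u|$.
\end{enumerate}
\end{theorem}

A harmonic (that is, closed and coclosed) $1$-form $\omega$ satisfies Bochner's formula
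\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\Ric(\omega,\omega).
\end{equation}
Suppose $\Ric\geq-K$. Multiplying by $\chi^2$, where $\chi$ is Lipschitz with compact support, and integrating by parts gives
\begin{equation}\label{eq:caccioppoli}
\int\chi^2|\nabla\omega|^2\leq\int\bigl(2K\chi^2+4|\nabla\chi|^2\bigr)|\omega|^2.
\end{equation}
If $M$ is closed with diameter at most $D$, then Moser iteration \cite[Theorem 9.2.7]{Pet} applied to $\Delta|\omega|\geq-K|\omega|$ gives
\begin{equation}\label{eq:moser}
\|\omega\|_\infty\leq C(n,K,D)\|\omega\|_2.
\end{equation}

\begin{definition}\label{def:albanese}
Given a metric $g$ on $\T^n$, choose a basis $\omega^1,\dots,\omega^n$ of the harmonic $1$-forms with $\fint\langle\omega^a,\omega^b\rangle=\delta^{ab}$. The period map
\[
\lambda(\alpha)=\Bigl(\int_\alpha\omega^1,\dots,\int_\alpha\omega^n\Bigr)
\]
is an isomorphism from $\pi_1(\T^n)=H_1(\T^n;\Z)$ onto a lattice $\Lambda\subset\R^n$. The flat torus $A=\R^n/\Lambda$ is the \emph{Albanese torus}. Primitives of the $\omega^a$ on the universal cover define a $\lambda$-equivariant map $\widetilde U$ to $\R^n$, which descends to the \emph{Albanese map} $U\colon\T^n\to A$.
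\end{definition}

The map $U$ is an isomorphism on $\pi_1$, hence a homotopy equivalence. We orient $\T^n$ so that $U$ has degree one. Then $U$ is onto, and $\widetilde U$ is proper and also has degree one.

\begin{definition}\label{def:systole}
The \emph{stable norm} $\|\alpha\|$ of $\alpha\in H_1(\T^n;\R)$ is the infimal mass of the real Lipschitz cycles representing $\alpha$. Its minimum over the nonzero integral classes is $\stabsys_1(g)$.
\end{definition}

By the duality of mass and comass \cite[\S4.C]{Gro},
\begin{equation}\label{eq:duality}
\|\alpha\|=\sup\Bigl\{\int_\alpha\xi:\ \xi\text{ a closed $1$-form with }\|\xi\|_\infty\leq1\Bigr\}.
\end{equation}

\section{Harmonic 1-forms and their graphs}\label{sec:forms}

We use Theorem~\ref{thm:geroch} in the following well known form, which comes from the warping trick of \cite{FCS}.

\begin{lemma}\label{lem:warp}
For every metric $h$ on $\T^n$ there is a smooth function $f>0$ with
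\[
\int_{\T^n}\bigl(2|df|_h^2+\Scal_hf^2\bigr)\,dV_h\leq0.
\]
\end{lemma}

\begin{proof}
Let $f>0$ be a first eigenfunction of $-2\Delta_h+\Scal_h$, with eigenvalue $\mu$. The metric $h+f^2d\theta^2$ on $\T^{n+1}$ has scalar curvature $\Scal_h-2f^{-1}\Delta_hf=\mu$. Thus $\mu\leq0$, and the integral equals $\mu\int f^2\,dV_h$.
\end{proof}

The next inequality is the main point of the proof. It holds for every metric on the torus.

\begin{proposition}\label{prop:graph}
Let $\omega$ be a harmonic $1$-form on $(\T^n,g)$ with $|\omega|\leq\frac14$. Then there is a smooth function $f>0$ with
\begin{equation}\label{eq:graph}
\int_{\T^n}\bigl(|\nabla f|^2+f^2|\nabla\omega|^2\bigr)\,dV_g\leq3\int_{\T^n}\Scal_g^-f^2\,dV_g.
\end{equation}
\end{proposition}

\begin{proof}
Set $h=g+\omega\otimes\omega$ and $W=\sqrt{1+|\omega|^2}$. Unmarked norms and derivatives refer to $g$. Locally $\omega=du$, and $h$ is the metric induced on the graph of $u$ in $(\T^n\times\R,g+dt^2)$. This graph has unit normal $W^{-1}(\partial_t-\nabla u)$ and second fundamental form $\mathrm{II}=W^{-1}\nabla\omega$. Since $h\geq g$, we have $|\mathrm{II}|_h\leq W^{-1}|\nabla\omega|$. The Gauss equation and \eqref{eq:bochner} give
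\begin{align*}
\Scal_h&=\Scal_g-2W^{-2}\Ric_g(\omega,\omega)+(\operatorname{tr}_h\mathrm{II})^2-|\mathrm{II}|_h^2\\
&\geq\Scal_g+W^{-2}\bigl(|\nabla\omega|^2-\Delta(W^2)\bigr).
\end{align*}
Now $\Delta(W^2)=2W\Delta W+2|\nabla W|^2$, and $|\nabla W|\leq|\nabla\omega|/(4W)$ because $|\omega|\leq\frac14$. Therefore
\[
W\Scal_h\geq-W\Scal_g^-+\tfrac78W^{-1}|\nabla\omega|^2-2\Delta W.
\]
Take $f$ from Lemma~\ref{lem:warp} for the metric $h$. Using $dV_h=W\,dV_g$ and $|df|_h^2\geq W^{-2}|\nabla f|^2$, and integrating by parts, we find
\[
\int\Bigl(\frac{2|\nabla f|^2+\frac78f^2|\nabla\omega|^2}{W}+4f\langle\nabla f,\nabla W\rangle\Bigr)dV_g\leq\int W\Scal_g^-f^2\,dV_g.
\]
The cross term has absolute value at most $(|\nabla f|^2+f^2|\nabla\omega|^2)/(2W)$. So the integrand on the left is at least $\frac3{8W}(|\nabla f|^2+f^2|\nabla\omega|^2)$. Since $W^2\leq\frac{17}{16}$ and $\frac83\cdot\frac{17}{16}<3$, this proves \eqref{eq:graph}.
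\end{proof}

A Ricci curvature lower bound allows us to remove the weight $f$.

\begin{corollary}\label{cor:hessian}
Under the hypotheses of Theorem~\ref{thm:albanese}, every harmonic $1$-form satisfies $\|\nabla\omega\|_1\leq C(n,K,D)\sqrt\delta\,\|\omega\|_\infty$.
\end{corollary}

\begin{proof}
Scale so that $\|\omega\|_\infty=\frac14$. Then $\|\nabla\omega\|_2\leq C$ by \eqref{eq:caccioppoli}, so we may assume that $\delta$ is small in terms of $n,K,D$. Take $f$ from Proposition~\ref{prop:graph}, scaled so that $\fint f=1$, and put $Q=\|\nabla f\|_2^2+\|f\nabla\omega\|_2^2$. As $\Scal_g^-\leq nK$, we have $\|\Scal_g^-\|_n\leq C\delta^{1/n}$. The inequality $f^2\leq2+2(f-1)^2$, H\"older's inequality and Theorem~\ref{thm:comparison}(b) give
\[
Q\leq6\delta+6\|\Scal_g^-\|_n\|f-1\|_{2n/(n-1)}^2\leq6\delta+C\delta^{1/n}Q.
\]
Hence $Q\leq12\delta$ and $\|f-1\|_2\leq C\sqrt\delta$. Finally,
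\[
\|\nabla\omega\|_1\leq\|f\nabla\omega\|_2+\|1-f\|_2\|\nabla\omega\|_2\leq C\sqrt\delta.\qedhere
\]
\end{proof}

\section{Maps with small Hessian}\label{sec:maps}

In this section $(M^n,g)$ is complete, connected and oriented, with $\Ric\geq-K$. We consider a smooth map $U=(u^1,\dots,u^n)\colon M\to\R^n$ with $|dU|\leq L$, where $L\geq1$. Define $G$, $J$ and $F$ by
\begin{gather*}
G^{ab}=\langle du^a,du^b\rangle,\qquad du^1\wedge\dots\wedge du^n=J\,dV_g,\\
F=|\nabla dU|+|G-I|+|J-1|.
\end{gather*}
Note that
\begin{equation}\label{eq:GJ}
J^2=\det G,\qquad|\nabla G|+|\nabla J|\leq C(n,L)|\nabla dU|.
\end{equation}
Since $dU$ is a square matrix, $G$ has the same eigenvalues as the pullback of the Euclidean metric. So $\bigl||dU(e)|^2-1\bigr|\leq F$ for every unit vector $e$.

\begin{lemma}\label{lem:distance}
Let $R\geq1$ and $\eta=\fint_{B_{4R}(p)}F$. For all $x,y\in B_R(p)$,
\[
\bigl||U(x)-U(y)|-d(x,y)\bigr|\leq C(n,K,L,R)\,\eta^{\frac1{n+1}}.
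\]
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,\ell]\to M$ be a unit speed geodesic, and put $c=U\circ\gamma$. Then $|c''|\leq F$ and $\bigl||c'|-1\bigr|\leq F$ along $\gamma$. By the first bound, $c'$ stays within $\int_\gamma F$ of its average $(c(\ell)-c(0))/\ell$. Integrating the second bound then gives
\[
\bigl||c(\ell)-c(0)|-\ell\bigr|\leq(\ell+1)\int_\gamma F.
\]
For $0<t\leq1$, parts (a) and (c) of Theorem~\ref{thm:comparison} provide a minimizing geodesic from $B_t(x)$ to $B_t(y)$ with $\int_\gamma F\leq Ct^{-n}\eta$, and its length is at most $4R$. As $U$ is $L$-Lipschitz, the quantity to be estimated is at most $C(t+t^{-n}\eta)$. If $0<\eta\leq1$, take $t=\eta^{1/(n+1)}$. If $\eta=0$, let $t\to0$. If $\eta>1$, use the trivial bound $2LR$.
\end{proof}

\begin{lemma}\label{lem:degree}
For each $\rho\geq2$ there is $\eta_0=\eta_0(n,K,L,\rho)>0$ with the following property. Suppose that $\fint_{B_{12\rho}(x)}F\leq\eta_0$ and $|U(x)-w|\leq\rho-1$. Let $\Omega$ be the component of $U^{-1}(B_\rho(w))$ that contains $x$. Then $\Omega\subset B_{2\rho}(x)$, and $U\colon\Omega\to B_\rho(w)$ is proper and has positive degree.
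\end{lemma}

\begin{proof}
For small $\eta_0$, the error in Lemma~\ref{lem:distance} is at most $1$ on $B_{3\rho}(x)$. If $d(x,z)=2\rho$, it follows that $|U(z)-w|\geq(2\rho-1)-(\rho-1)=\rho$, so $z\notin\Omega$. Being connected, $\Omega$ lies in $B_{2\rho}(x)$. It is therefore relatively compact, and $U$ maps $\partial\Omega$ into $\partial B_\rho(w)$. Thus the restriction is proper. Since $\Omega\supset B_{1/L}(x)$, its degree $k$ satisfies
\[
k\,|B_\rho(w)|=\int_\Omega J\geq|B_{1/L}(x)|-\eta_0|B_{12\rho}(x)|.
\]
For small $\eta_0$ this is positive by Theorem~\ref{thm:comparison}(a).
\end{proof}

\section{Stability of flat tori}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:albanese}]
All constants depend only on $n,K,D$. Define $G,J,F$ on $\T^n$ as in Section~\ref{sec:maps}, with $\omega^a$ in place of $du^a$. By \eqref{eq:moser} and Corollary~\ref{cor:hessian}, we have $|dU|\leq L$ for some $L=L(n,K,D)\geq1$, and $\|\nabla dU\|_1\leq C\sqrt\delta$. The average of $G$ is $I$ by construction. The average of $J$ is $\bar J=|A|/|\T^n|>0$, because $U$ has degree one. By \eqref{eq:GJ} and the Poincar\'e inequality,
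\[
\|G-I\|_1+\|J-\bar J\|_1\leq C\sqrt\delta.
\]
Also $|\bar J-1|\leq\bigl|\bar J-|J|\bigr|+\bigl||J|-1\bigr|\leq|\bar J-J|+|\det G-1|$ at every point. Averaging this, we conclude that
\begin{equation}\label{eq:F-small}
\|F\|_1\leq C\sqrt\delta.
\end{equation}
Since $U$ has degree one, $\int_{U^{-1}(E)}J\,dV_g=|E|$. So \eqref{eq:F-small} implies \eqref{eq:main-volume}.

To prove \eqref{eq:main-distance} we may assume that $\delta$ is small, since both distances are at most $LD$. We work on the universal cover, with its distance $\tilde d$. It is tiled by the translates of a Dirichlet domain, which has diameter at most $2D$. The tiles that meet a ball $B_R(z)$ lie in the closure of $B_{R+2D}(z)$, and $F$ has the same average on every tile. For $R\geq1$ this gives, as in the covering lemma of \cite{KW},
\[
\fint_{B_R(z)}F\leq\frac{|B_{R+2D}(z)|}{|B_R(z)|}\|F\|_1\leq C(n,K,D,R)\sqrt\delta.
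\]
Hence Lemmas~\ref{lem:distance} and~\ref{lem:degree} apply to $\widetilde U$ around every point, with $\rho=LD+2$ and $R=2\rho$. In particular, with $\varepsilon=C\delta^{1/(2n+2)}$,
\begin{equation}\label{eq:local}
\bigl||\widetilde U(\tilde x)-\widetilde U(\tilde y)|-\tilde d(\tilde x,\tilde y)\bigr|\leq\varepsilon\qquad\text{whenever }\tilde d(\tilde x,\tilde y)<2\rho.
\end{equation}

Let $x,y\in\T^n$. Applying \eqref{eq:local} to lifts at distance $d_g(x,y)$ gives $d_A(U(x),U(y))\leq d_g(x,y)+\varepsilon$.

For the opposite inequality, use equivariance to choose lifts with
\[
|\widetilde U(\tilde x)-\widetilde U(\tilde y)|=d_A(U(x),U(y))\leq\rho-1,
\]
and put $w=\widetilde U(\tilde x)$. The degrees of $\widetilde U$ on the components of $\widetilde U^{-1}(B_\rho(w))$ add up to one. A component whose image meets $\overline B_{\rho-1}(w)$ has positive degree, by Lemma~\ref{lem:degree}. The image of any other component omits $w$, so its degree is zero. There is therefore only one component of the first kind, and it contains both $\tilde x$ and $\tilde y$. Lemma~\ref{lem:degree} now gives $\tilde d(\tilde x,\tilde y)<2\rho$. By \eqref{eq:local},
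\[
d_g(x,y)\leq\tilde d(\tilde x,\tilde y)\leq d_A(U(x),U(y))+\varepsilon.\qedhere
\]
\end{proof}

The stable systole is needed only to keep the Albanese tori from collapsing.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $g$ be one of the metrics $g_i$. A closed $1$-form $\xi$ with $\|\xi\|_\infty\leq1$ has harmonic part $\sum c_a\omega^a$ with $|c|\leq\|\xi\|_2\leq1$. Hence $\int_\alpha\xi=c\cdot\lambda(\alpha)\leq|\lambda(\alpha)|$. By \eqref{eq:duality}, every nonzero vector of $\Lambda$ has length at least $\sigma$. Consequently
\[
C(n)^{-1}\sigma^n\leq|A|=\int_{\T^n}J\,dV_g\leq L^n\vol_g(\T^n)\leq C(n,K,D).
\]
In particular the volumes of the $g_i$ are bounded above and away from zero, so $\delta_i=\fint\Scal^-_{g_i}\,dV_{g_i}\to0$.

The lattices $\Lambda_i$ have bounded covolume and no short vectors. By Mahler's compactness theorem \cite[Ch.~V]{Cas}, along a subsequence $\Lambda_i=P_i\Z^n$ with $P_i\to P$ in $\mathrm{GL}(n,\R)$. So the tori $A_i$ converge smoothly to the flat torus $\R^n/P\Z^n$. By Theorem~\ref{thm:albanese}, the surjections $U_i\colon(\T^n,g_i)\to A_i$ have distortion tending to zero, and $(U_i)_*\vol_{g_i}-\vol_{A_i}$ tends to zero in total variation. This gives measured Gromov--Hausdorff convergence to $\R^n/P\Z^n$.
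\end{proof}

\section{Stability of the Positive Mass Theorem}\label{sec:pmt}

\begin{definition}\label{def:af}
A chart $\Phi\colon\E\to\{x\in\R^n:r=|x|>1\}$ on an end $\E$ is \emph{$(b,\tau)$-asymptotically flat}, where $\tau>(n-2)/2$, if
\[
|\partial^\beta(g_{jk}-\delta_{jk})|\leq b\,r^{-\tau-|\beta|}\qquad\text{for }|\beta|\leq2.
\]
A manifold is \emph{asymptotically flat} if its scalar curvature is integrable and the complement of a compact set is a finite union of ends with such charts. The constants may depend on the end.
\end{definition}

Let $(M,g)$ be a member of the sequence in Theorem~\ref{thm:pmt}. Write $\E$ for its distinguished end, $m$ for the mass of $\E$, and $p=\Phi^{-1}(\mathbf p)$. Sets defined by conditions on $r$ are understood to lie in $\E$. Orient $M$ so that $\Phi$ preserves orientation. By decreasing $\tau$, we may assume that $\tau<n-2$ and $\tau\notin\Z$. Constants may depend on $n,b,\tau,K,\mathbf p$, and any further dependence is displayed.

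The orthonormal frame $e_a=(g^{-1/2})^{aj}\partial_j$ trivializes the spinor bundle far out in $\E$. We say that a smooth spinor $\phi$ is \emph{asymptotic to} a constant spinor $\psi_0$ if $|\nabla\xi|^2+r^{-2}|\xi|^2$ is integrable near infinity in every end, where $\xi=\phi-\psi_0$ on $\E$ and $\xi=\phi$ on the other ends.

\begin{theorem}[{Witten \cite{Wit}; see \cite[\S6]{Bar} and \cite[Ch.~5]{Lee}}]\label{thm:witten}
There is $c_n>0$ such that every spinor $\phi$ asymptotic to $\psi_0$ satisfies
\[
\int_M\bigl(|\nabla\phi|^2+\tfrac14\Scal_g|\phi|^2-|\slashed D\phi|^2\bigr)=c_nm|\psi_0|^2.
\]
If $\Scal_g\geq0$, then for each $\psi_0$ there is such a spinor with $\slashed D\phi=0$.
\end{theorem}

We next construct harmonic coordinates with uniform bounds; compare \cite[\S3]{Bar} and \cite[\S3]{KKL}.

\begin{lemma}\label{lem:coordinates}
There are uniform constants $r_1$ and $L\geq1$, and a harmonic map $U\colon M\to\R^n$, such that $|dU|\leq L$ on $M$ and
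\begin{equation}\label{eq:asymptotics}
|\partial(U-x)|+r|\partial^2U|\leq Cr^{-\tau}\qquad\text{on }\{r\geq r_1\}.
\end{equation}
On each of the other ends $|\nabla dU|=O(r^{-2})$, with a constant that need not be uniform.
\end{lemma}

\begin{proof}
Fix a smooth cutoff $\chi$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. For large $r_0$, consider the metric $\hat g=g_{\mathbb E}+\chi(r/r_0)(g-g_{\mathbb E})$ on $\R^n$, where $g_{\mathbb E}$ is Euclidean. Since $1-\tau>2-n$ is not an integer, the Euclidean Laplacian has a bounded right inverse as a map of weighted H\"older spaces $C^{2,1/2}_{1-\tau}\to C^{0,1/2}_{-1-\tau}$; see \cite[Appendix A]{Lee}. The operator $\Delta_{\hat g}$ differs from it by $O(r_0^{-\tau})$ in norm. So for a uniform choice of $r_0$ we can solve $\Delta_{\hat g}(x+v)=0$ with $\|v\|_{C^{2,1/2}_{1-\tau}}\leq C$. Put $y=\chi(r/(2r_0))(x+v)$, extended by zero to $M$. Then $\Delta_gy$ is bounded by $C$ and supported in $\{r_0\leq r\leq2r_0\}$.

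Let $\beta=r^{-\tau}$ on $\{r\geq r_0\}$, and $\beta=r_0^{-\tau}$ on the rest of $M$. Because $0<\tau<n-2$, we may take $r_0$ so large that $\Delta_gr^{-\tau}\leq-C^{-1}r^{-\tau-2}$ on $\{r\geq r_0\}$. The corner of $\beta$ is concave, so $\Delta_g(C\beta)\leq-|\Delta_gy|$ weakly on $M$. Solve $\Delta_gw=-\Delta_gy$ with zero boundary values on a compact exhaustion of $M$. The maximum principle bounds these solutions by $C\beta$, so a subsequence converges to a global solution with $|w|\leq C\beta$.

The map $U=y+w$ is harmonic. On $\{r\geq2r_0\}$ we have $U-x=v+w$ with $w$ harmonic, and Schauder estimates give \eqref{eq:asymptotics} with $r_1=3r_0$. Outside $\{r\geq2r_1\}$ we have $|U|\leq C$. Theorem~\ref{thm:comparison}(d) therefore bounds $dU$ outside $\{r\geq r_1\}$, and Schauder estimates give the decay on the other ends.
\end{proof}

For $s\geq r_1$, let $\mathcal A_s=\{s<r<2s\}$. Then $|\mathcal A_s|\geq C^{-1}$. Since $g\leq Cg_{\mathbb E}$ throughout the chart, $\mathcal A_s\subset B_{Cs}(p)$. Theorem~\ref{thm:comparison}(a) thus gives
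\begin{equation}\label{eq:volumes}
C^{-1}\leq|B_R(p)|\leq C(R)\qquad\text{for }R\geq1.
\end{equation}

\begin{proposition}\label{prop:mass-hessian}
For every $R\geq1$ we have $\int_{B_R(p)}|\nabla dU|\leq C(R)\sqrt m$.
\end{proposition}

\begin{proof}
Let $\psi$ be a harmonic spinor asymptotic to a unit spinor $\psi_0$, so that $\int|\nabla\psi|^2\leq c_nm$. Put $\omega=du^a$ and $\phi=\omega\cdot\psi$. By Lemma~\ref{lem:coordinates} and the inequality $2\tau>n-2$, the spinor $\phi$ is asymptotic to $e_a\cdot\psi_0$. The Clifford relations give
\[
\slashed D\phi=(d\omega+d^*\omega)\cdot\psi-\omega\cdot\slashed D\psi-2\nabla_{\nabla u^a}\psi=-2\nabla_{\nabla u^a}\psi.
\]
Applying Theorem~\ref{thm:witten} to $\phi$, we obtain $\int|\nabla\phi|^2\leq(1+4L^2)c_nm$. Set $f=|\psi|$. Then $|\nabla f|\leq|\nabla\psi|$, and the product rule gives $f|\nabla\omega|\leq|\nabla\phi|+L|\nabla\psi|$. We arrive at the analogue of \eqref{eq:graph}:
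\begin{equation}\label{eq:mass-weighted}
\int_M\bigl(|\nabla f|^2+f^2|\nabla\omega|^2\bigr)\leq Cm.
\end{equation}

The function $r^{-2}(f-1)^2$ is integrable on $\{r\geq r_1\}$. Hardy's inequality along rays therefore gives
\[
\int_{\{r\geq r_1\}}r^{-2}(f-1)^2\leq C\int_{\{r\geq r_1\}}|\nabla f|^2\leq Cm.
\]
Increasing $R$, we may assume that $B=B_R(p)$ contains $\mathcal A_{r_1}$. By Theorem~\ref{thm:comparison}(b), $\int_B(f-f_B)^2\leq C(R)m$. Comparing these two bounds on $\mathcal A_{r_1}$ shows that $(f_B-1)^2\leq C(R)m$, and so $\int_B(f-1)^2\leq C(R)m$. Finally $\int_B|\nabla\omega|^2\leq C(R)$ by \eqref{eq:caccioppoli}. Integrate $|\nabla\omega|\leq f|\nabla\omega|+|1-f||\nabla\omega|$ over $B$ and apply the Cauchy--Schwarz inequality, using \eqref{eq:mass-weighted}, to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmt}]
Define $G,J,F$ for the map $U$ as in Section~\ref{sec:maps}, and let $Z=(G-I,J-1)$. Fix $R\geq1$ and $s\geq r_1$, and put $B=B_{R+Cs}(p)$, so that $B\supset B_R(p)\cup\mathcal A_s$. By \eqref{eq:GJ}, Proposition~\ref{prop:mass-hessian} and the Poincar\'e inequality,
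\[
\int_B|Z-Z_B|\leq C(R,s)\sqrt m.
\]
On $\mathcal A_s$ we have $|Z|\leq Cs^{-\tau}$ by \eqref{eq:asymptotics}. Hence $|Z_B|\leq Cs^{-\tau}+C(R,s)\sqrt m$, and \eqref{eq:volumes} gives
\[
\fint_{B_R(p)}F\leq Cs^{-\tau}+C(R,s)\sqrt m.
\]
Apply this to $M_i$, and let first $i\to\infty$ and then $s\to\infty$. We find that $\fint_{B_R(p_i)}F_i\to0$ for every $R\geq1$.

Translate $U_i$ so that $U_i(p_i)=0$. By Lemma~\ref{lem:distance}, the distortion of $U_i$ on each ball $B_R(p_i)$ tends to zero. By Lemma~\ref{lem:degree}, for each $\rho\geq2$ the image $U_i(B_{2\rho}(p_i))$ contains $B_\rho(0)$ once $i$ is large. So the $U_i$ are pointed Gromov--Hausdorff approximations to $(\R^n,0)$, with errors tending to zero.
\end{proof}

\begin{remark}
By \eqref{eq:volumes} the sequence does not collapse. The volume convergence theorem \cite{Col}, \cite[Theorem 5.9]{CC97} therefore shows that it also converges in the pointed measured Gromov--Hausdorff sense.
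\end{remark}

\end{document}
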